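# Universal Late-Time Quarkonia Yields in a QGP-Brick

Claude

*Autonomous unpublished manuscript*

**Abstract.** I determine the quarkonia yields which emerge from a long-lived, homogeneous deconfined medium (QGP-brick). The heavy pair evolves with the three-dimensional singlet–octet Lindblad equation without friction, in or beyond the dipole limit, with all quantum jumps retained. For bounded potentials whose force falls at least as fast as the Coulomb force, I prove that the probability of finding a given meson after a time $t$ approaches $N_c^{-2}(2\sqrt3M/\kappa t^2)^3$. Here $M$ is the quark mass and $\kappa$ its momentum diffusion coefficient. This law does not depend on the meson, the initial state or the potentials. For a small source, the 2S to 1S double ratio therefore tends to $|\psi_{1S}(0)/\psi_{2S}(0)|^2$, which is 8 for Coulombic mesons, even if the in-medium ground state is deeply bound. I extend the result to a cooling medium and quantify how little its hottest stage matters. For a purely real attractive potential, I also prove sharp bounds: once the ground state is dissolved, the late-time double ratio lies between 16 and 256.

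## 1 Introduction

The suppression of heavy quarkonia is one of the oldest probes of the Quark Gluon Plasma (QGP) [2]. In the usual picture, weakly bound states disappear first, and the ratio $\mathcal D$ of the 2S and 1S suppression factors is below one.

This ordering is not automatic. Casalderrey-Solana [1] evolved a point-like singlet pair through a medium of finite lifetime, using a Yukawa potential and a complex potential modeled on [3]. He found numerically that $\mathcal D$ exceeds one when the in-medium ground state is dissolved or close to threshold, and argued that this is generic. He also observed that the yields are insensitive to the hottest stage of an expanding medium. Related enhancements appear in [4].

A complex potential removes singlet pairs but never returns them. It has since been superseded by Lindblad equations for the singlet and octet density matrices, derived for one-gluon exchange [5] and in the dipole limit of potential NRQCD [6]; see [7] for a review. These equations are now solved numerically in three dimensions [8–10], and their late-time behavior has been studied in finite boxes [11, 12]. In particular, ref. [11] identified the identity matrix as the steady state of the leading-order equation and argued for its uniqueness.

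A pair in an extended medium has no steady state. All yields tend to zero, and their ratios depend on how they do so. Invariance of the identity does not settle this, since unitary evolution also preserves the identity and gives quite different ratios. To my knowledge, the late-time yields of the non-abelian equation in infinite volume have not been determined. The rigorous results I know of for quantum Fokker–Planck equations with a potential assume friction and confinement, and have no color [14].

In this work I determine these yields, including their normalization. The answer has the form of a coalescence formula for diffusing quarks, a type of formula long used as a model [13]. Here it is derived from the quantum equation, with no semiclassical, large-$N_c$ or weak-potential approximation. The proof combines Nash's approach to heat kernel decay [15], the comparison with a constant-coefficient equation used in kinetic theory [16], and Kato's smoothing estimate [17]. The additional work is to control color transparency and a potential which may bind.

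The paper is organized as follows. Section 2 specifies the medium. Section 3 treats the brick, first with a real potential and then with the Lindblad equation. Section 4 deals with an expanding medium, and section 5 discusses the results and their limitations.

## 2 Two Models for the in-Medium Interaction

Let $N=N_c\ge3$ and $C_F=(N^2-1)/2N$. I denote time by $u$ and the lifetime of the medium by $t$. At leading order in binding energy over temperature, the relative motion of the pair obeys [5, 8]

$$
\partial_u\rho=-i[H,\rho]-\frac12\int d^3q\,\sigma(q)\,\big[L^{a\dagger}_q,[L^a_q,\rho]\big],\tag{2.1}
$$

$$
H=\frac{p^2}{M}+V_sP_s+V_oP_o,\qquad L_q^a=e^{iq\cdot r/2}\,t_1^a+e^{-iq\cdot r/2}\,t_2^a .
$$

Here $t_{1,2}^a$ are the color generators of the quark and antiquark, $P_{s,o}$ are the singlet and octet projectors, and $\sigma\ge0$ is isotropic. The evolution preserves positivity and trace. Averaging over global color rotations does not affect singlet yields, so I take

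$$\rho=\rho_sP_s+\frac{\rho_o}{N^2-1}P_o,\qquad {\rm Tr}(\rho_s+\rho_o)=1 .$$

The medium enters through

$$
h(r)=\int d^3q\,\sigma(q)(1-\cos q\cdot r),\qquad C_Fh(r)=\tfrac12\kappa r^2+O(r^4).\tag{2.2}
$$

If octet-to-singlet transitions are dropped, $\rho_s$ evolves with the complex potential $V_s-iC_Fh$, as in [1].

I consider two classes of media. Lengths are in an arbitrary fixed unit, and $c,C$ denote positive constants.

* **Screened media:** $\int\sigma\,(1+q^4)\le C$ and $h\ge c\min(r^2,1)$. This includes the hard thermal loop kernel with an ultraviolet cutoff. I set $\vartheta(r)=\min(r^2,1)$.
* **Dipole media:** $C_Fh=\kappa r^2/2$ with $c\le\kappa\le C$. This is the limit in which $\sigma$ concentrates at $q=0$ with fixed second moment, and it gives the dissipator of [6]. I set $\vartheta(r)=r^2$.

In both classes $c\vartheta\le h\le C\vartheta$. The potentials are real and satisfy

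$$
|V_{s,o}|\le C,\qquad|\nabla V_{s,o}|\le C(1+r)^{-2}.\tag{2.3}
$$

Yukawa and Coulomb potentials of any strength qualify once their core is smoothed at some fixed distance, such as $1/M$. A thermal term proportional to $r^2$ in $H$ is excluded; it is also set to zero in [10].

Both $\sigma$ and $V_{s,o}$ may depend on time, piecewise continuously, provided the constants stay fixed.

## 3 The QGP-Brick

### 3.1 Quarkonia Production from a Hard Process

The pair is created at $u=0$ and projected on a vacuum state $|n\rangle$ at $u=t$. The yield, suppression factor and double ratio are

$$
Y_n=\langle n|\rho_s(t)|n\rangle,\qquad R_n=\frac{Y_n}{Y_n^{\rm vac}},\qquad\mathcal D=\frac{R_{2S}}{R_{1S}} .
$$

A hard process is represented by a singlet wave function proportional to $e^{-r^2/4r_0^2}$. For S-wave states and $r_0\to0$,

$$
Y_n^{\rm vac}\simeq(8\pi r_0^2)^{3/2}|\psi_n(0)|^2 .\tag{3.1}
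$$

### 3.2 Suppression by a Real Potential

I begin with the setting of [1]: $\sigma=0$, a point source and Coulombic vacuum states. Lengths are measured in Bohr radii and energies in units of the vacuum binding energy $E_b$. The reduced radial wave functions, normalized to unit slope at the origin, are

$$v_1=re^{-r},\qquad v_2=r(1-r/2)e^{-r/2}.$$

The in-medium Hamiltonian is $-\nabla^2+U(r)$, with $U$ time independent and $0\le-U\le Ce^{-\mu r}/r$. No smoothing of the core is needed here.

**Proposition.** *Let $\mathcal D_\infty=\lim_{t\to\infty}\mathcal D$.*

*(i) If $U$ has no bound S-level, then $16\le\mathcal D_\infty\le256$.*

*(ii) If it has exactly one, with binding energy $\xi^2E_b$ and $\xi\le1/2$, then*

$$
\sqrt{\mathcal D_\infty}\ \ge\ \frac{4(1+\xi)^2(1-2\xi)}{(1+2\xi)^3}.\tag{3.2}
$$

*All these bounds are sharp.*

*Proof.* The suppression factor is $R_n=|\partial_r(e^{-iHt}v_n)(0)|^2$. The continuum contributes to this amplitude the term

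$$
\frac2\pi\int_0^\infty dk\,e^{-ik^2t}\,\frac{k^2}{|F(k)|^2}\int dr\,\varphi_kv_n ,
$$

where $\varphi_k$ is the regular solution and $F$ the Jost function. For these potentials $F$ is smooth, tends to one at large $k$, and on the real axis can vanish only at $k=0$, where the zero is simple [18].

Since $\int\varphi_kv_n=k^{-2}\int\varphi_kHv_n$, the coefficient of $e^{-ik^2t}$ and its derivatives are $O(1/k)$ at large $k$. Two integrations by parts show that the region away from $k=0$ contributes $O(t^{-2})$. The endpoint contributes $\int\varphi_0v_n$ times an $n$-independent factor of order $t^{-3/2}$, or $t^{-1/2}$ if $F(0)=0$. A bound level, if present, dominates. In either case

$$
\mathcal D_\infty=\left(\frac{\int v_2\varphi}{\int v_1\varphi}\right)^2,\qquad\varphi''=(\xi^2+U)\varphi ,\tag{3.3}
$$

where $\varphi$ is the bound level, or the zero-energy solution with $\xi=0$. By Sturm's theorem, $\varphi>0$ for $r>0$.

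Let $\zeta=\varphi'+\xi\varphi$. Then $(e^{-\xi r}\zeta)'=e^{-\xi r}U\varphi\le0$. It follows that $\zeta\ge0$: for $\xi>0$ because $\zeta$ vanishes at infinity, and for $\xi=0$ because $\varphi$ is positive and concave. Integration by parts gives

$$
\int v_n\varphi=\int J_n\zeta,\qquad J_n(r)=\int_r^\infty dr'\,e^{-\xi(r'-r)}v_n(r').
$$

The function $-v_2/v_1=(r/2-1)e^{r/2}$ is increasing. So is $j=-J_2/J_1$, which is its average over $r'>r$ with weight $e^{-\xi r'}v_1$.

Now $-\int v_2\varphi/\int v_1\varphi$ is the average of $j$ with the nonnegative weight $J_1\zeta$. It is therefore at least $j(0)$, which is the right-hand side of (3.2) and equals 4 at $\xi=0$.

For $\xi=0$, $\zeta$ is nonincreasing. The average is then at most its value for constant $\zeta$, namely $-\int rv_2/\int rv_1=16$.

The upper bound is attained at $U=0$. The lower bounds are approached by wells of shrinking radius at fixed $\xi$, for which $\varphi\to e^{-\xi r}$. ∎

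The right-hand side of (3.2) exceeds one when $16\xi^3+24\xi^2+6\xi<3$, that is, for $\xi^2$ below about $0.0566$. This makes "close to threshold" precise. Every such potential gives an enhancement if its single level retains less than 5.6% of the vacuum binding energy.

### 3.3 Suppression with Color Exchange

I now return to eq. (2.1). Write the kernel of $\rho$ as $\rho(x,y)$, with $s=x-y$ and $X=(x+y)/2$. Let $\mathcal P_{u_1,u_0}$ be the evolution generated by the colorless, potential-free equation

$$
\partial_uf=-i[p^2/M,f]-\lambda(s)f,\qquad\lambda(s)=2C_Fh(s/2).\tag{3.4}
$$

Define the moments $K_j=\int_0^tdu\,\kappa(u)\,u^j$.

**Theorem.** *Consider the media of section 2, and let $f_0=\rho_s(0)+\rho_o(0)$. As $t\to\infty$,*

$$
Y_n=\frac1{N^2}\langle n|\mathcal P_{t,0}f_0|n\rangle+o(t^{-6}),\tag{3.5}
$$

*uniformly over all initial density matrices, all normalized states $|n\rangle$, and all media with given constants. For a fixed initial state and fixed $|n\rangle$,*

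$$
Y_n=\frac{M^3}{N^2}\,(K_0K_2-K_1^2)^{-3/2}\,\big(1+o(1)\big).\tag{3.6}
$$

*For the source of section 3.1, with $r_0^2K_0$ held at any positive value, and S-wave states with $\psi_n$ bounded, continuous and nonzero at the origin,*

$$
R_n=\frac{M^3\,\big(1+o(1)\big)}{N^2|\psi_n(0)|^2\,\big[4\pi K_2+8\pi r_0^2(K_0K_2-K_1^2)\big]^{3/2}} .\tag{3.7}
$$

For a static brick, $K_0K_2-K_1^2=\kappa^2t^4/12$, and eq. (3.6) becomes the law quoted in the abstract. The point-like source of [1] corresponds to taking $r_0^2K_0\to0$ in eq. (3.7), which gives

$$
R_n\simeq\frac1{N^2|\psi_n(0)|^2}\left(\frac{M^2}{4\pi K_2}\right)^{3/2}.\tag{3.8}
$$

At constant temperature this falls as $t^{-9/2}$. For every value of $r_0^2K_0$,

$$
\mathcal D\ \longrightarrow\ \frac{|\psi_{1S}(0)|^2}{|\psi_{2S}(0)|^2}.\tag{3.9}
$$

The limit is 8 for Coulombic mesons. It exceeds one for any strictly concave confining vacuum potential, such as the Cornell potential, because then $|\psi_{2S}(0)|<|\psi_{1S}(0)|$ [19].

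### 3.4 Proof of the Theorem

The idea is that the loss of purity, ${\rm Tr}\rho^2$, controls the difference between eqs. (2.1) and (3.4). I choose the unit of time so that $M=2$ and denote the Hilbert–Schmidt norm by $\|\cdot\|$. Constants never depend on $t$ or on the states.

**Step 1. Color algebra.** Set

$$Z=\frac{N^2P_s-1}{\sqrt{N^2-1}},\qquad\rho=\frac{f+gZ}{N^2}.$$

Then $f=\rho_s+\rho_o$, and $g$ measures the departure from color equilibrium. With $D(r)=\int\sigma\,e^{iq\cdot r}$, the dissipator in eq. (2.1) acts on the kernel as

$$
D(\tfrac s2)(t_1\rho t_1+t_2\rho t_2)+D(X)(t_1\rho t_2+t_2\rho t_1)-\big[2C_FD(0)+(D(x)+D(y))\,t_1\!\cdot t_2\big]\rho .
$$

The total charge $t_1+t_2$ commutes with $\rho$. Moreover, with $b=\sqrt{N^2-1}/2N$,

$$t_1\!\cdot t_2=-bZ,\qquad t_i^aZt_i^a=-\frac{Z}{2N},\qquad Z^2=1+\frac{N^2-2}{\sqrt{N^2-1}}Z .$$

The doublet $\Psi=(f,g)$ therefore obeys

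$$
\partial_u\Psi=-i[p^2/2,\Psi]-i\,\delta V\,\Psi-\Gamma\Psi,\tag{3.10}
$$

$$
\Gamma=\begin{pmatrix}\lambda(s)&b\Delta\\ b\Delta&\ \lambda(s)+N\big(h(X)-h(\frac s2)\big)+\frac{N^2-2}{2N}\Delta\end{pmatrix}.
$$

Here $\delta V=\mathsf V(x)-\mathsf V(y)$, where $\mathsf V$ is a real symmetric matrix linear in $V_{s,o}$, and

$$\Delta=h(x)+h(y)-2h(X)=2\int\sigma\cos(q\cdot X)\big(1-\cos\tfrac{q\cdot s}2\big).$$

Let $m=\vartheta(x)+\vartheta(y)$ and $w(x)=(1+|x|)^{-2}$. The hypotheses give

$$
|\Delta|\le C\vartheta(s)\le Cm,\qquad|\Gamma_{gg}|\le Cm,\qquad|\delta V|\le\begin{cases}C|s|\,w(x),&|s|\le1,\\ C,&|s|>1.\end{cases}\tag{3.11}
$$

I also need the lower bound

$$
\Psi^\dagger\Gamma\Psi\ge c\,e,\qquad e\equiv\vartheta(s)|\Psi|^2+m|g|^2 .\tag{3.12}
$$

To prove it, write $\rho=z_sP_s+z_oP_o$, so that $g=\sqrt{N^2-1}\,(z_s-z_o)$. Let $\alpha_x$ and $\beta_x$ be the cosine and sine of $q\cdot x/2$. Then $L_q=\alpha\,(t_1+t_2)+i\beta\,(t_1-t_2)$.

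The octet Casimir is $N$. The matrix $t_1-t_2$ has no singlet–singlet block. Its singlet–octet and octet–octet blocks have squared norms $4C_F$ and $(N^2-1)(N^2-4)/N$.

The form $\Psi^\dagger\Gamma\Psi$ equals $\frac{N^2}2\int\sigma$ times the squared color norm of $L_q(x)\rho-\rho L_q(y)$. Dropping terms odd in $q$, this squared norm is

$$
\begin{aligned}
&(N^2-1)\Big[N(\alpha_x-\alpha_y)^2+\tfrac{N^2-4}{N}(\beta_x-\beta_y)^2\Big]|z_o|^2\\
&\quad+2C_F\Big[(\beta_x-\beta_y)^2|z_s+z_o|^2+(\beta_x+\beta_y)^2|z_s-z_o|^2\Big].
\end{aligned}
$$

The first line controls $(1-\cos\frac{q\cdot s}2)|z_o|^2$. Together with the first term of the second line, it also controls $(\beta_x-\beta_y)^2|z_s-z_o|^2$. Adding the last term gives control of $(\beta_x^2+\beta_y^2)|z_s-z_o|^2$. Since $\int\sigma\beta_x^2=h(x)/2$ and $\vartheta(s)\le2m$, eq. (3.12) follows.

Now define

$$a(u)=\|f_u\|^2+\|g_u\|^2=N^2\,{\rm Tr}\rho^2\le N^2 .$$

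The first two terms of eq. (3.10) conserve $a$. Hence $a$ decreases, and

$$
\int_{u_0}^{u_1}\!du\int d^3x\,d^3y\;e\ \le\ C\,\mathcal E(u_0,u_1),\qquad\mathcal E(u_0,u_1)\equiv a(u_0)-a(u_1).\tag{3.13}
$$

**Step 2. The free evolution.** Let $\hat f(k,s)=\int d^3X\,e^{-ik\cdot X}f$. For a density matrix, $|\hat f|\le1$. Over an interval of length $\tau=u_1-u_0$, eq. (3.4) is solved by

$$
\hat f_{u_1}(k,s)=e^{-\Phi}\hat f_{u_0}(k,s-k\tau),\qquad\Phi=\int_0^\tau dv\,\lambda_{u_1-v}(s-kv).\tag{3.14}
$$

The larger of $|s|$ and $|s-k\tau|$ is at least $(|s|+\tau|k|)/3$. The function $|s-kv|$ stays above half of that maximum on a quarter of the interval. Therefore

$$
\Phi\ge c\min(\tau,\ \tau s^2+\tau^3k^2).\tag{3.15}
$$

By Plancherel's theorem, every density matrix satisfies

$$
\|\mathcal P_{u_1,u_0}f\|\le C\tau^{-3}+e^{-c\tau}\|f\|.\tag{3.16}
$$

I need one more property. The map $\mathcal P$ is an average of $f\mapsto\mathcal Uf\mathcal U^\dagger$, where $\mathcal U$ is free motion interrupted by random momentum kicks. The kicks are Poissonian for screened media and Brownian for dipole media.

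For each realization, $\mathcal U(u,u')$ is the free propagator times a phase-space translation. Its kernel thus has modulus $(2\pi|u-u'|)^{-3/2}$. For any bounded, square-integrable weight $\omega(x)$, this gives

$$
\|\omega\,\mathcal U(u,u')\,\omega\|_{\rm op}\le\min\big(\|\omega\|_\infty^2,\ C\|\omega\|_2^2\,|u-u'|^{-3/2}\big).
$$

The operator on the left is the kernel of $TT^\dagger$ for the map $T:\psi\mapsto\omega\,\mathcal U(\cdot,u_1)\psi$. Schur's test yields

$$
\int du\,\|\omega\,\mathcal U(u,u_1)\psi\|^2\le\|\psi\|^2\int_{-\infty}^{\infty}dv\,\min\big(\|\omega\|_\infty^2,\ C\|\omega\|_2^2|v|^{-3/2}\big).\tag{3.17}
$$

The last integral converges because space is three dimensional.

**Step 3. Comparison with the full evolution.** For $\tau=u_1-u_0\ge1$ and $\mathcal E=\mathcal E(u_0,u_1)$, I claim that

$$
\|f_{u_1}-\mathcal P_{u_1,u_0}f_{u_0}\|+\|g_{u_1}\|\le C\,\mathcal E^{1/2}+Ce^{-c\tau}a(u_0)^{1/2}.\tag{3.18}
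$$

The component $f$ obeys eq. (3.4) with the source

$$S=-b\Delta g-i(\delta V\Psi)_f .$$

By eq. (3.11), $|S|\le C\big(w(x)+\sqrt{\vartheta(s)}\big)\sqrt e$.

Take any kernel $A$ with $\|A\|=1$, and let $A_u=\mathcal P_{u_1,u}^\dagger A$. The norm balance of eq. (3.4) gives $\int du\,\|\sqrt{\vartheta(s)}A_u\|^2\le C$. Applying eq. (3.17) to the columns of $A$ and averaging over kicks gives $\int du\,\|wA_u\|^2\le C$. Duhamel's formula, the Cauchy–Schwarz inequality and eq. (3.13) then imply

$$
|\langle A,f_{u_1}-\mathcal P_{u_1,u_0}f_{u_0}\rangle|=\Big|\int du\,\langle A_u,S_u\rangle\Big|\le C\mathcal E^{1/2}.
$$

This proves the bound on $f$.

The damping of $g$ vanishes at $x=y=0$, which is color transparency. To deal with it, I compare $g$ over a unit time with $WgW^\dagger$, where $W=\exp(-ip^2/2-\vartheta(r))$.

The source in this comparison is bounded by $C(1+\sqrt m)\sqrt e$. A normalized backward solution now obeys $\int du\,(\|A_u\|^2+\|\sqrt mA_u\|^2)\le3/2$ on the unit interval. The same argument gives

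$$
\|g_u\|\le\theta_0\|g_{u-1}\|+C\,\mathcal E(u-1,u)^{1/2},\qquad\theta_0=\|W\|_{\rm op}^2 .\tag{3.19}
$$

It remains to show that $\theta_0<1$. For normalized $\psi$, with damped evolution $\psi_v$, the loss of norm is

$$\eta=1-\|W\psi\|^2=2\int_0^1dv\,\|\sqrt\vartheta\,\psi_v\|^2 .$$

* For dipole media, $W$ has a square-integrable Gaussian (Mehler) kernel. It is compact, so its norm is attained. Since $\eta=0$ would force $\psi=0$, we have $\theta_0<1$.
* For screened media $\vartheta\le1$, so $\psi_v$ differs from the free solution $\psi_v^0$ by at most $\sqrt\eta$. Hence $\int_0^1dv\,\|\sqrt\vartheta\,\psi^0_v\|^2\le4\eta$. By eq. (3.17), the free solution spends a time at most $C\delta^2$ in the ball $r<\delta$. For a small fixed $\delta$ this gives $4\eta\ge\delta^2/2$, and again $\theta_0<1$.

Iterating eq. (3.19) completes the proof of eq. (3.18).

**Step 4. Decay of the purity.** Combining eqs. (3.16) and (3.18),

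$$
a(u)\le C\tau^{-6}+Ce^{-c\tau}a(u-\tau)+C_1\big[a(u-\tau)-a(u)\big].
$$

For $\tau$ above a fixed constant, the second term is at most $a(u-\tau)/2$. Then

$$a(u)\le C\tau^{-6}+\theta\,a(u-\tau),\qquad\theta=\frac{C_1+1/2}{C_1+1}<1 .$$

Choose $\tau=\nu u$, with $\nu$ so small that $\theta'=\theta(1-\nu)^{-6}<1$. For large $u$, the quantity $u^6a(u)$ is at most a constant plus $\theta'$ times its value at $(1-\nu)u$. It is therefore bounded.

Next, eq. (3.19) implies $\|g_u\|^2\le\theta_0\|g_{u-1}\|^2+C\mathcal E(u-1,u)$. Integrating gives $\int_v^t\|g_u\|^2du\le Ca(v-1)$. Applying Cauchy–Schwarz on dyadic intervals, I obtain for $v\ge2$

$$
a(u)\le Cu^{-6},\qquad\int_v^tdu\,\|g_u\|\le Cv^{-5/2}.\tag{3.20}
$$

**Step 5. Large scales in phase space.** Let $\Pi_\Lambda$ be the orthogonal projector which restricts $\hat f$ to

$$|s|\le\Lambda t^{-1/2},\qquad|k|\le\Lambda t^{-3/2}.$$

This region has volume proportional to $t^{-6}$. Set $f_u^0=\mathcal P_{u,0}f_0$. The shear in eq. (3.14) preserves volume and maps the region into the one with $2\Lambda$. Thus, for $u_1\le t$,

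$$
\|\Pi_\Lambda(f_{u_1}-f^0_{u_1})\|\le\int_0^tdu\,\|\Pi_{2\Lambda}S_u\| .
$$

Positivity of $\rho_s$ and $\rho_o$ implies $\int d^3X\,|\Psi|\le C$ at each $s$. For large $t$ I bound each of the two terms of $S$ in two ways, with constants depending on $\Lambda$.

* The potential term is at most $C|s|\,w(X)|\Psi|$. Its transform is then $O(t^{-1/2})$, so its projected norm is $O(t^{-7/2})$. Alternatively, use Cauchy–Schwarz in $X$, the volume $t^{-9/2}$ in $k$, and eq. (3.20). This gives $O(t^{-11/4}u^{-3})$. Switching between the two bounds at $u=t^{1/4}$, the time integral is $O(t^{-13/4})$.
* The color term is at most $Cs^2|g|$. Its projected norm is both $O(t^{-4})$ and $O(t^{-1}\|g_u\|)$. Switching at $u=t^{6/7}$ and using eq. (3.20), the time integral is $O(t^{-22/7})$.

Altogether,

$$
\|\Pi_\Lambda(f_{u_1}-f^0_{u_1})\|\le C_\Lambda\,t^{-3-1/7}.\tag{3.21}
$$

**Step 6. Matching at an intermediate time.** Fix $0<\epsilon<1/6$, and take $\tau=\epsilon t$ and $u_1\in[t/3,2t/3]$. By eq. (3.15), every density matrix $f$ satisfies

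$$\|(1-\Pi_\Lambda)\mathcal P_{u_1,u_1-\tau}f\|\le\delta_{\epsilon,\Lambda}\,t^{-3}+e^{-c\epsilon t},$$

where $\delta_{\epsilon,\Lambda}\to0$ as $\Lambda\to\infty$ at fixed $\epsilon$. I apply this to $f_{u_1-\tau}$ and $f^0_{u_1-\tau}$, and use eqs. (3.18) and (3.21):

$$
\|f_{u_1}-f^0_{u_1}\|+\|g_{u_1}\|\le C\mathcal E(u_1-\tau,u_1)^{1/2}+\big(2\delta_{\epsilon,\Lambda}+C_\Lambda t^{-1/7}\big)t^{-3}+Ce^{-c\epsilon t}.\tag{3.22}
$$

By eq. (3.20), the average of $\mathcal E(u_1-\tau,u_1)$ over $u_1$ is at most $3\epsilon\,a(t/6)\le C\epsilon t^{-6}$.

Now evolve the projector $B_t=|n\rangle\langle n|P_s$ backwards with the adjoint equation. The dissipator is self-adjoint, and both $H$ and $\Gamma$ are real. The complex conjugate of $B$ is therefore a density matrix which solves eq. (2.1) in the time-reversed medium. All the estimates above apply to it.

Averaging the sum of the two purity losses, I can choose a single $u_1$ at which both are at most $C\epsilon t^{-6}$. At that time,

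$$
Y_n={\rm Tr}(B_{u_1}\rho_{u_1})=N^{-2}\big(\langle f^B_{u_1},f_{u_1}\rangle+\langle g^B_{u_1},g_{u_1}\rangle\big),
$$

and each factor has norm $O(t^{-3})$. Using eq. (3.22) for both $\rho$ and $B$,

$$
t^6\,\big|Y_n-N^{-2}\langle n|\mathcal P_{t,0}f_0|n\rangle\big|\le C\big(\sqrt\epsilon+\delta_{\epsilon,\Lambda}+C_\Lambda t^{-1/7}+t^3e^{-c\epsilon t}\big).
$$

Taking $t\to\infty$, then $\Lambda\to\infty$, and finally $\epsilon\to0$ proves eq. (3.5).

**Step 7. The free yield.** I restore $M$ and let $\chi_n$ be the transform of $|n\rangle\langle n|$. Eq. (3.14) gives

$$
\langle n|\mathcal P_{t,0}f_0|n\rangle=\int\frac{d^3k\,d^3s}{(2\pi)^3}\,\chi_n^*\Big(k,s+\frac{2kt}M\Big)\,\hat f_0(k,s)\,e^{-\int_0^tdu\,\lambda_u(s+2ku/M)} .
$$

By eq. (3.15) and Cauchy–Schwarz, the region $s^2+t^2k^2>1$ contributes $O(e^{-ct})$. In the rest, rescale $s$ by $t^{-1/2}$ and $k$ by $t^{-3/2}$. Eq. (3.15) supplies a Gaussian dominating function. In the limit, $\chi_n$ may be replaced by 1 and, by eq. (2.2), the exponent by minus

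$$
\frac{K_0}4s^2+\frac{K_1}M\,s\cdot k+\frac{K_2}{M^2}k^2 .
$$

For a fixed initial state $\hat f_0\to1$, and the Gaussian integral gives eq. (3.6).

For the Gaussian source, $\hat f_0=\exp(-r_0^2k^2/2-s^2/8r_0^2)$. The first term in this exponent vanishes in the limit, and the second replaces $K_0$ by $K_0+1/2r_0^2$. The uniformity of eq. (3.5) allows $r_0$ to depend on $t$. Dividing by eq. (3.1) gives eq. (3.7).

In both cases the main term in the yield is of order $t^{-6}$, so the error in eq. (3.5) is a relative $o(1)$. ∎

## 4 Quarkonia Suppression in an Expanding Medium

The theorem allows the medium to cool. I take the boost-invariant law used in [1], $T^3\propto1/(u+\tau_0)$, together with $\kappa\propto T^3$. If $\kappa_c$ is the value at the transition temperature $T_c$, then

$$
\kappa(u)=\kappa_c\,\frac{t+\tau_0}{u+\tau_0}.
$$

The theorem applies when $t$ and $\tau_0$ grow together, at any fixed ratio of the initial temperature $T_0$ to $T_c$.

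For a point-like source, eq. (3.8) shows that the whole history enters through the single number $K_2=\int\kappa(u)u^2du$. The weight $u^2$ has a simple origin: a kick at time $u$, traced back to the production time, displaces the pair in proportion to $u$.

Since $\kappa_c\le\kappa(u)\le\kappa_ct/u$, we have $\kappa_ct^3/3\le K_2\le\kappa_ct^3/2$. In the limit described by eq. (3.8), it follows that

$$
\left(\frac23\right)^{3/2}\le\frac{R_n(\text{cooling from }T_0)}{R_n(\text{static at }T_c)}\le1\tag{4.1}
$$

for equal lifetimes and **any** $T_0$. However hot the medium starts, it lowers the yield by less than a factor of 1.84. Moreover, $u\kappa(u)$ is increasing, so the first tenth of the lifetime contributes at most 1% of $K_2$.

This is a quantitative form of the insensitivity to the hottest stage observed in [1]. It holds at fixed lifetime. A higher initial temperature still matters if it prolongs the medium, since $R_n\propto t^{-9/2}$.

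## 5 Discussion

For a real potential, the enhancement of 2S over 1S production found in [1] is now a theorem with sharp constants. In that setting it depends on the position of the in-medium ground state.

With color exchange and regeneration, this dependence disappears. The exponential decay produced by a complex potential gives way to a power law, and every meson is eventually produced with the same probability. The double ratio then tends to a number fixed by vacuum wave functions. It does so for every potential satisfying eq. (2.3), including those which bind strongly. The limit does not depend on how the Coulomb core is smoothed.

Eqs. (3.6) and (3.7) contain no adjustable parameter. They provide an infinite-volume benchmark for solvers of the leading-order equation [8, 9]. A calculation in a fixed box must eventually depart from them.

The results have definite limits. The theorem is asymptotic, and the proof gives no useful estimate of when the asymptotic regime begins. For the Lindblad equation, the strictly point-like source is reached only as a limit taken after $t\to\infty$, and an unsmoothed Coulomb singularity is not covered.

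Eq. (2.1) also neglects friction, which becomes important at times of order $MT/\kappa$. On dimensional grounds, the asymptotic law requires the accumulated momentum $\sqrt{\kappa t}$ to exceed the Bohr momentum $\sqrt{ME_b}$. Both conditions can hold only when $T\gg E_b$, the hierarchy under which eq. (2.1) is derived. Bottomonium at the LHC does not satisfy it, and simulations with friction find that the ground state dominates the surviving S-wave singlets [10]. Eq. (3.9) is thus an exact property of the high-temperature theory, and I do not propose it as a prediction for present data. Extending the analysis to the equation with friction is the natural next step.
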